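\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\bn}{\mathbb N}
\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\tree}{\mathrm{T}}
\newcommand{\bin}{\mathrm{B}}
\newcommand{\com}{\mathrm{K}}
\newcommand{\cprod}{\mathbin{\square}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\vare}{\varepsilon}
\newcommand{\varf}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem*{mainproblem}{Problem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{On Cayley graphs as test spaces for Banach spaces}
\author{Claude}
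\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that every non-superreflexive Banach space $Z$ has a single
  $3$-regular Cayley graph as a test space: the graph bi-Lipschitzly
  embeds into a Banach space $Y$ if and only if $Z$ is crudely
  finitely representable in $Y$, and the two constants involved agree
  up to a universal factor. These are exactly the Banach spaces that
  have a non-amenable group as a test space. More generally, for
  non-superreflexive targets every sequence of finite test spaces can
  be replaced by one group. If the target is multiplied by two trees,
  the characterization extends to all infinite-dimensional spaces
  $Z$. An application is a version of Ribe's theorem for groups: the
  local structure of a non-superreflexive Banach space is determined
  by the finitely generated groups that embed into it.
\end{abstract}

\maketitle

\section{Introduction}

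By a theorem of Ribe~\cite{Rib}, the finite-dimensional linear
structure of a Banach space is encoded in its metric. Test spaces are
one way of making this explicit. Given metric spaces $M$ and $N$, let
$c_N(M)$ be the infimum of those $D\geq1$ for which there are $s>0$
and $f\colon M\to N$ with
\[
s\cdot d_M(x,y)\leq d_N\big(f(x),f(y)\big)\leq Ds\cdot d_M(x,y)
\qquad\text{for all }x,y\in M\ .
\]
Thus, $M$ \emph{bi-Lipschitzly embeds} into $N$ if
$c_N(M)<\infty$. For Banach spaces $Y$ and $Z$, let $\lambda_Y(Z)$ be
the infimum of those $D$ for which every finite-dimensional subspace
of $Z$ is $D$-isomorphic to a subspace of $Y$. If
$\lambda_Y(Z)<\infty$, then $Z$ is \emph{crudely finitely
representable} in $Y$. A sequence $(M_k)_{k\in\bn}$ of metric spaces
is a \emph{family of test spaces for $Z$} if, for every Banach space
$Y$,
\[
\sup_{k\in\bn} c_Y(M_k)<\infty\iff\lambda_Y(Z)<\infty\ .
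\]
The same term is used for a single metric space, and for classes of
Banach spaces. The Hamming cubes are test spaces for
$\ell_1$~\cite{BMW}. The binary trees $\bin_k$ of finite
height~\cite{Bou}, as well as the infinite binary tree~\cite{Bau},
are test spaces for superreflexivity.

Ostrovskii~\cite{OstD,OstT} showed that every Banach space has a
family of test spaces consisting of graphs of maximum degree~$3$. As
Kravaris points out in~\cite[Section~1.2]{Kra}, these graphs fail to
be vertex-transitive already for $L_1$. Homogeneous test spaces of
bounded degree have instead been found one example at a
time. Non-elementary hyperbolic groups~\cite{OstH} and the lamplighter
group $\bz_2\wr\bz$~\cite{OR} are test spaces for
superreflexivity. For $\ell_1$ one can use the wreath products
$\bz_n\wr\bz_n$~\cite{AGS,NP}, lamplighter groups over non-abelian
free groups~\cite{CSV,BMSZ}, or the symmetric groups generated by a
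cycle and a transposition~\cite{Kra}. For $c_0$ any group that
uniformly contains all finite metric spaces will do, because every
locally finite metric space embeds into every Banach space without
cotype~\cite{BL}. To our knowledge, no infinite-dimensional space
other than $\ell_1$ and $c_0$ (up to mutual crude finite
representability) was known to have a group as a test
space. Ostrovskii~\cite[Problem~2.44]{OstS} asked which groups are
test spaces for superreflexivity. We are concerned with the
complementary question. Throughout, groups are finitely generated and
carry a word metric.

\begin{mainproblem}
  Which Banach spaces have a group as a test space?
\end{mainproblem}

There is an obstruction. A non-amenable group contains a bi-Lipschitz
copy of the infinite binary tree~\cite{BS}, so it embeds into no
superreflexive space. Since a test space for $Z$ embeds into $Z$, a
superreflexive space cannot have a non-amenable group as a test
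space. Our first main result says that for non-amenable groups there
is no other obstruction. Call a group \emph{cubic} if it comes with a
generating set $\{a,a^{-1},s\}$ of three distinct elements with
$s^2=1$, so that its Cayley graph is $3$-regular.

\begin{mainthm}
  \label{mainthm:A}
  There is a universal constant $C$ with the following property. For
  every non-superreflexive Banach space $Z$ there is a non-amenable
  cubic group $\Gamma$ such that
  \[
  \lambda_Y(Z)\leq c_Y(\Gamma)\leq C\cdot\lambda_Y(Z)
  \]
  for every Banach space $Y$. Moreover, $c_\Gamma(F)=1$ for every
  finite subset $F$ of $Z$.
\end{mainthm}

Taking $Y=Z$, we see that $\Gamma$ and $Z$ have the same finite
subsets up to distortion~$C$. We deduce Theorem~\ref{mainthm:A} from
a statement about arbitrary finite test spaces.

\begin{mainthm}
  \label{mainthm:B}
  There is a universal constant $C$ with the following property. For
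  every sequence $(M_k)_{k\in\bn}$ of finite metric spaces there is a
  non-amenable cubic group $\Gamma$ such that $c_\Gamma(M_k)=1$ for
  all $k$, and
  \[
  \sup_{k\in\bn}c_Y(M_k)\leq c_Y(\Gamma)\leq C\cdot\sup_{k\in\bn}c_Y(M_k)
  \]
  for every non-superreflexive Banach space $Y$. If $Y$ is
  superreflexive, then $c_Y(\Gamma)=\infty$.
\end{mainthm}

In particular, Ostrovskii's problem on groups contains the problem of
deciding which sequences of finite metric spaces embed uniformly into
every non-superreflexive space.

Superreflexive spaces can be reached as well, provided the target is
supplied with the trees it lacks. We write $M\cprod N$ for the product
of two metric spaces with the sum metric, and $\tree$ for the tree in
which every vertex has countably infinite degree.

\begin{mainthm}
  \label{mainthm:C}
  For every infinite-dimensional Banach space $Z$ there is a cubic
  group $\Gamma$ such that the following are equivalent for every
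  Banach space $Y$.
  \begin{enumerate}
  \item[(i)] $Z$ is crudely finitely representable in $Y$;
  \item[(ii)] $\Gamma$ bi-Lipschitzly embeds into
    $Y\cprod\tree\cprod\tree$.
  \end{enumerate}
\end{mainthm}

It is well understood how to place prescribed finite graphs inside a
group. Graphical small cancellation theory~\cite{Gro,Oll,Gru,Osa} was
developed for this purpose, and we shall use it too. The difficulty
lies in the opposite direction: the whole group must embed, with
constant loss, wherever the prescribed graphs do. The closest results
we know of are the following. Arzhantseva, Dru\c{t}u and
Sapir~\cite{ADS} built groups out of rescaled expanders and determined
their compression exponents, which allows an unbounded loss in
distortion. Mackay and Sisto~\cite{MS} and Hume~\cite{HumD,HumM}
embedded relatively hyperbolic groups by way of trees and tree-graded
spaces, with constants depending on the group. Sledd~\cite{Sle}
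bounded the Assouad--Nagata dimension of infinitely presented
classical $C'(1/6)$ groups. We need a bi-Lipschitz estimate that is
uniform over infinitely many relators with unbounded overlaps. To get
it, we show in Section~\ref{sec:exhaustion} that the Cayley graph can
be assembled one relator at a time, each being glued along a small
tree. In Section~\ref{sec:folding} we fold each relator back over that
tree in two ways, at two different distances, so that whatever one
fold collapses is retained by the other.

Theorem~\ref{mainthm:A} shows that groups already see all the
structure that Ribe's theorem recovers from finite metric spaces.

\begin{maincor}
  \label{cor:D}
  Let $Y$ and $Z$ be Banach spaces with $Z$ non-superreflexive. Then
  $Z$ is crudely finitely representable in $Y$ if and only if every
  group that bi-Lipschitzly embeds into $Z$ also bi-Lipschitzly embeds
  into $Y$.
\end{maincor}

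For instance, the trace class $S_1$ is not crudely finitely
representable in $L_1$~\cite{Pis}. Hence some finitely generated group
bi-Lipschitzly embeds into $S_1$ but not into $L_1$.

\section{Preliminaries on embeddings and labelled graphs}
\label{sec:preliminaries}

Banach spaces are real. A connected graph is identified with its
vertex set equipped with the path metric. A path in a graph is a
sequence of consecutive edges, and it is \emph{reduced} if it never
backtracks.

\subsection{Finite subsets of Banach spaces}

We shall use two known theorems. The first is the quantitative form of
Ribe's theorem (\cite{Rib,HM}; see also~\cite{GNS}). For all Banach
spaces $Y$ and $Z$,
\begin{equation}
  \label{eq:ribe}
  \lambda_Y(Z)=\sup\big\{c_Y(F):\,F\subset Z\text{ finite}\big\}\ .
\end{equation}
The second is Ostrovskii's finite determination theorem (\cite{OstF};
see~\cite{CO} for an explicit constant). There is a universal constant
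$C_0$ such that for every Banach space $Y$ and every metric space $M$
whose balls are finite,
\begin{equation}
  \label{eq:finite-determination}
  c_Y(M)\leq C_0\cdot\sup\big\{c_Y(F):\,F\subset M\text{ finite}\big\}\ .
\end{equation}

The next two lemmas are also known, and we include the short
proofs. Part~(i) of the first lemma and a variant of the second can be
found in~\cite[Section~4]{BMSZ}. Part~(ii) is Bourgain's argument
from~\cite{Bou}. A \emph{star} is a tree obtained by gluing finitely
many finite paths, its \emph{legs}, at an endvertex.

\begin{lem}
  \label{lem:trees}
  Let $Y$ be an infinite-dimensional Banach space.
  \begin{enumerate}
  \item[(i)] If $T$ is a star, then $c_Y(T)\leq2$.
  \item[(ii)] If $T$ is a finite tree and $Y$ is not superreflexive,
    then $c_Y(T)\leq6$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (i) Send the legs along the vectors $y_1,\dots,y_n$ of an Auerbach
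  basis of a subspace of $Y$, and use that
  $\max\{\alpha,\beta\}\leq\norm{\alpha y_i-\beta y_j}\leq\alpha+\beta$
  for $i\neq j$ and $\alpha,\beta\geq0$.

  (ii) Choose a root and number the edges $1,\dots,n$ in depth-first
  order. By James's characterization of superreflexivity~\cite{Jam},
  there are $y_j\in Y$ and $y_i^*\in Y^*$ of norm at most~$1$ such
  that $y_i^*(y_j)=\frac12$ for $1\leq i\leq j\leq n$ and
  $y_i^*(y_j)=0$ for $1\leq j<i\leq n$. Map each vertex to the sum of
  the $y_j$ over the edges between it and the root. For two vertices
  at distance $d$, the difference of the images is, up to sign,
  $z=\sum_{j\in J}y_j-\sum_{j\in I}y_j$, where $\abs I+\abs J=d$ and
  all elements of $I$ precede all elements of $J$. Applying
  $y^*_{\min J}$ (if $J\neq\emptyset$) and $y_1^*$ gives
  $\abs J\leq2\norm z$ and $\abs I-\abs J\leq2\norm z$. Hence
  $d/6\leq\norm z\leq d$.
\end{proof}

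\begin{lem}
  \label{lem:product}
  Let $A$ and $M$ be finite metric spaces and let $Y$ be an
  infinite-dimensional Banach space. Assume that $c_Y(A)\leq D$, and
  that $c_{Y_0}(M)\leq D$ for every closed finite-codimensional
  subspace $Y_0$ of $Y$. Then $c_Y(A\cprod M)\leq5D$.
\end{lem}

\begin{proof}
  Let $D'>D$. Take a non-contracting $D'$-Lipschitz map
  $f\colon A\to Y$ and let $E$ be the span of its image. Choose
  finitely many norm-one functionals that norm $E$ up to a factor~$2$,
  and let $Y_0$ be the intersection of their kernels. For $x\in E$ and
  $y\in Y_0$ we have $\norm x\leq2\norm{x+y}$, and thus
  $\norm x+\norm y\leq5\norm{x+y}$. If $g\colon M\to Y_0$ is
  non-contracting and $D'$-Lipschitz, then $(p,q)\mapsto f(p)+g(q)$
  has distortion at most $5D'$.
\end{proof}

\subsection{Groups defined by labelled graphs}

Let $S$ be a finite alphabet and let $\Theta$ be a graph whose edges
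are oriented and labelled by elements of $S$. Every path in $\Theta$
is then labelled by a word in $S\cup S^{-1}$. The labelling is
\emph{reduced} if no vertex has two outgoing, or two incoming, edges
with the same label. In that case a path is determined by its label
and its initial vertex. A \emph{piece} is a reduced path of positive
length whose label can also be read from a different initial vertex of
$\Theta$. The group defined by $\Theta$ is
\[
G(\Theta)=\big\langle S\mid\text{labels of closed paths in }\Theta\big\rangle\ .
\]

We call $\Theta$ \emph{admissible} if its labelling is reduced, its
components $\Theta_i$ are finite bipartite graphs that are not trees,
and there are positive integers $\ell_i$ such that
\begin{equation}
  \label{eq:admissible}
  \text{every piece in $\Theta_i$ has length less than $\ell_i$,
  \ and \ }\operatorname{girth}(\Theta_i)\geq100\ell_i\ .
\end{equation}
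This implies the conditions $Gr'(\frac16)$ and $Gr(7)$
of~\cite{GS}. Recall that a graph with a reduced labelling satisfies
$Gr(n)$ if no homotopically non-trivial closed path is a concatenation
of fewer than $n$ pieces. An \emph{arc} of a van Kampen diagram is a
maximal path whose inner vertices have degree~$2$. It is
\emph{exterior} if it lies on the boundary of the diagram and
\emph{interior} otherwise. We need the following facts.

\begin{enumerate}
\item[(G1)] If $\Theta$ satisfies $Gr'(\frac16)$, then every
  label-preserving graph homomorphism from a component of $\Theta$ to
  the Cayley graph of $G(\Theta)$ is an isometric embedding. Its image
  is convex, that is, it contains every geodesic between two of its
  vertices~\cite[Lemma~2.15]{GS}.
\item[(G2)] If $\Theta$ satisfies $Gr(6)$, then every word that is
  trivial in $G(\Theta)$ is the boundary label of a van Kampen diagram
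  whose faces carry labels of simple closed paths of $\Theta$ and
  whose interior arcs carry labels of pieces
  (\cite{Gru}; see~\cite[Lemma~2.4]{GS}).
\item[(G3)] If $\Theta$ satisfies $Gr(7)$ and has finite components,
  then $G(\Theta)$ is virtually cyclic or acylindrically hyperbolic,
  and in the latter case it contains a non-abelian free
  group~\cite[Theorem~1.1 and Section~1]{GS}.
\end{enumerate}

For a face $\Pi$ of a diagram, let $e(\Pi)$ and $i(\Pi)$ be the
numbers of its exterior and interior arcs. We call $\Pi$ a
\emph{shell} if $e(\Pi)=1$ and $i(\Pi)\leq3$. The following is a form
of the classical curvature count (\textit{cf.}~\cite[Lemma~2.14]{GS}).

\begin{lem}
  \label{lem:shells}
  Let $\Delta$ be a diagram homeomorphic to a disc, with at least two
  faces, each bounded by a simple closed path. Assume that
  $i(\Pi)\geq6$ whenever $e(\Pi)=0$. Then $\Delta$ has at least two
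  shells. If it has exactly two, then each has only one interior arc.
\end{lem}

\begin{proof}
  Let $\Delta$ have $V$ vertices of degree at least~$3$, $E$ arcs and
  $F$ faces. Then $V-E+F=1$ and $3V\leq2E$, whence $6F-2E\geq6$. Since
  $2E=\sum_\Pi\big(i(\Pi)+2e(\Pi)\big)$, we get
  \[
  \sum_\Pi\big(6-i(\Pi)-2e(\Pi)\big)\geq6\ .
  \]
  Every exterior arc of a face is followed on its boundary by an
  interior arc, so $i(\Pi)\geq e(\Pi)$. Therefore only shells
  contribute positive terms, and a shell contributes
  $4-i(\Pi)\leq3$.
\end{proof}

\section{Assembling the Cayley graph from its relators}
\label{sec:exhaustion}

In this section and the next, $\Theta$ is an admissible graph and $X$
is the Cayley graph of $G(\Theta)$ with respect to $S$. All defining
relations have even length, so $X$ is bipartite. A \emph{relator} is
the image $R$ of a component $\Theta_i$ under a label-preserving map
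to $X$. By~(G1) and~\eqref{eq:admissible}, the component and the map
are determined by $R$, and we put $\ell_R=\ell_i$. A reduced path of
positive length that lies in two distinct relators $R$ and $R'$ has
two distinct lifts to $\Theta$. Hence
\begin{equation}
  \label{eq:overlap}
  \text{every reduced path in $R\cap R'$ has length less than
  }\min\{\ell_R,\ell_{R'}\}\ .
\end{equation}

\subsection{How geodesics enter a relator}

The \emph{height} $h(x)$ of a vertex $x$ of $X$ is its distance to the
identity $1$. The heights of adjacent vertices differ by exactly~$1$,
and we say that an edge \emph{descends} from its higher endvertex. A
path of descending edges is a geodesic, and it can be continued until
it reaches~$1$. In every relator $R$ we fix a vertex $o_R$ of minimal
height. An \emph{entry} of $R$ is a vertex of $R$ from which some edge
not belonging to $R$ descends.

\begin{lem}
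  \label{lem:entries}
  \leavevmode
  \begin{enumerate}
  \item[(i)] If two distinct edges descend from $x$, then $x$ lies in
    a relator $R$ with $h(x)>h(o_R)+2\ell_R$.
  \item[(ii)] If $x$ is an entry of a relator $R$, then
    $d_X(x,o_R)<\ell_R$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (i) Continue the two edges to descending paths $P$ and $P'$, and
  stop them at the first vertex $z\neq x$ they share. Together they
  form a simple closed path. Let $\Delta$ be a diagram for its label
  as in~(G2). The label-preserving map from the $1$-skeleton of
  $\Delta$ to $X$ shows that the boundary of $\Delta$ is simple, and
  by~(G1) so is the boundary of every face. In particular, $\Delta$ is
  a disc. If it has only one face, then $P$ lies in a relator $R$ and
  has length at least $50\ell_R$, and we are done.

  Otherwise Lemma~\ref{lem:shells} applies. Let $\Pi$ be a shell whose
  boundary maps into the relator $R$. Its interior arcs have total
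  length less than $3\ell_R$, so its exterior arc has length more than
  $97\ell_R$ and is not a geodesic. Thus $x$ or $z$ is an inner vertex
  of this arc. Distinct arcs have no common inner vertex and there are
  at least two shells. Hence for some shell the exterior arc has $x$,
  but not $z$, as an inner vertex. That arc consists of two descending
  paths from $x$ in $R$, one of which is longer than $48\ell_R$. This
  proves~(i).

  (ii) We may assume that $x\neq o_R$. Let $P$ be a descending path
  from $x$ to $1$ whose first edge is not in $R$. By convexity, $P$
  meets $R$ only in $x$. Let $P'$ be a descending path from $o_R$ to
  $1$. By the choice of $o_R$, it meets $R$ only in $o_R$. Stop both
  paths at their first common vertex $z$. Following $P$ and then $P'$
  backwards, we obtain a simple path $P''$ from $x$ to $o_R$ with no
  edge in $R$.

  Identify $R$ with the component $\Theta_i$ it comes from. Let
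  $\Theta^+$ be obtained from $\Theta$ by adding one edge from $o_R$
  to $x$, labelled by a new letter $t$. The only effect on the group
  is to add a redundant generator. As $t$ occurs only once, $\Theta^+$
  has the same pieces as $\Theta$, and so it satisfies
  $Gr(6)$. Apply~(G2) for $\Theta^+$ to the simple closed path formed
  by $P''$ and the new edge. As before, we get a disc diagram $\Delta$
  whose faces have simple boundaries.

  No interior edge of $\Delta$ is labelled by $t$. So exactly one face
  $\Pi_0$ has an edge labelled by $t$, and the boundaries of the other
  faces map to relators in $X$. The remaining part $Q$ of the boundary
  of $\Pi_0$ maps to a path in $R$ between $x$ and $o_R$. Since $P''$
  has no edge in $R$, all edges of $Q$ are interior. In particular,
  $\Delta$ has at least two faces. The exterior arc of a shell other
  than $\Pi_0$ is a subpath of $P''$ that is not a geodesic of $X$, so
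  it has $z$ as an inner vertex. There is at most one such shell. By
  Lemma~\ref{lem:shells}, $\Pi_0$ is a shell with a single interior
  arc. Thus $Q$ lifts to a piece in $\Theta_i$, and its length is less
  than $\ell_R$.
\end{proof}

\subsection{An exhaustion by finite subgraphs}

For a relator $R$, let
\[
U_R=\big\{x\in R:\,h(x)>h(o_R)+2\ell_R\big\}\ ,
\]
and let $L_R$ be the subgraph of $R$ induced on the remaining
vertices.

\begin{lem}
  \label{lem:upper-lower}
  The graph $L_R$ is a tree which contains $o_R$ and lies within
  distance $3\ell_R$ of it. The sets $U_R$ are non-empty and pairwise
  disjoint, and every edge that descends from a vertex of $U_R$
  belongs to $R$.
\end{lem}

\begin{proof}
  Starting from a vertex of $L_R$, descend inside $R$ for as long as
  possible. After at most $2\ell_R$ steps we arrive at an entry, or at
  the identity, which is then $o_R$. By Lemma~\ref{lem:entries}(ii),
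  an entry is joined to $o_R$ by a path in $R$ of length less than
  $\ell_R$, and this path lies in $L_R$. So $L_R$ is connected and is
  contained in the ball of radius $3\ell_R$ about $o_R$ in $R$. This
  ball is a tree by~\eqref{eq:admissible}. Since $R$ is not a tree,
  $U_R\neq\emptyset$.

  All entries of $R$ have height less than $h(o_R)+\ell_R$. Hence a
  descending path that starts in $U_R$ stays in $R$ for at least
  $\ell_R$ steps. If $x\in U_R\cap U_{R'}$, then a descending path of
  length $\min\{\ell_R,\ell_{R'}\}$ from $x$ lies in $R\cap R'$, and
  so $R=R'$ by~\eqref{eq:overlap}.
\end{proof}

\begin{prop}
  \label{prop:exhaustion}
  The graph $X$ is the union of finite subgraphs
  $\{1\}=X_0\subset X_1\subset\cdots$ such that for each $n\geq1$ one
  of the following holds.
  \begin{enumerate}
  \item[(i)] $X_n$ is obtained from $X_{n-1}$ by attaching a pendant
    edge.
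  \item[(ii)] $X_n=X_{n-1}\cup R$ and $X_{n-1}\cap R=L_R$ for some
    relator $R$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Partition the vertices of $X$ into \emph{blocks}: the sets $U_R$,
  and the singletons $\{x\}$ with $x$ in none of them. The
  \emph{level} of a block is the least height of its vertices. Spheres
  in $X$ are finite, so there are finitely many blocks of each
  level. List the blocks as $A_0=\{1\},A_1,A_2,\dots$ in order of
  non-decreasing level, and let $X_n$ be the subgraph induced on
  $A_0\cup\dots\cup A_n$.

  If $A_n=U_R$, then every vertex of $L_R$ has height less than the
  level of $A_n$, and so lies in $X_{n-1}$. By
  Lemma~\ref{lem:upper-lower}, every edge descending from $A_n$
  therefore ends in $X_n$. The latter is also true if $A_n$ is a
  singleton. Since this holds for every $n$, the edges of $X_n$ that
  are not in $X_{n-1}$ are exactly those that descend from $A_n$. If
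  $A_n$ is a singleton outside the sets $U_R$, there is exactly one
  such edge by Lemma~\ref{lem:entries}(i), which gives~(i). If
  $A_n=U_R$, these are the edges of $R$ that are not in $L_R$, which
  gives~(ii).
\end{proof}

\section{Embeddability of the Cayley graph into products with trees}
\label{sec:folding}

\subsection{Folding the relators}

A \emph{tree of relators} is the union of an increasing sequence of
graphs which starts from a single vertex, and in which each graph is
obtained from the previous one by attaching a new copy of a relator at
one vertex. Note that attaching a graph at one vertex changes neither
the old distances nor the distances in the attached graph.

\begin{prop}
  \label{prop:folding}
  There are a tree of relators $W$, a countable tree $T$, a
  $2$-Lipschitz map $\varf\colon X\to W$ and a $1$-Lipschitz map
  $\psi\colon X\to T$ such that for all $x,y\in X$,
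  \begin{equation}
    \label{eq:folding}
    \rho(x,y):=d_W\big(\varf(x),\varf(y)\big)
    +3\cdot d_T\big(\psi(x),\psi(y)\big)\geq\tfrac12\cdot d_X(x,y)\ .
  \end{equation}
\end{prop}

\begin{proof}
  We define $\varf$ and $\psi$ on the graphs $X_n$ of
  Proposition~\ref{prop:exhaustion} by recursion, enlarging $W$ and
  $T$ as we go. At each stage, \eqref{eq:folding} will hold on $X_n$
  and the two Lipschitz conditions will hold on the edges of
  $X_n$. For $n=0$ both $W$ and $T$ are single vertices.

  We first describe a \emph{leaf step}. Suppose that the maps are
  defined and satisfy~\eqref{eq:folding} on a set $A$, and that
  $x\notin A$ is adjacent to $x^-\in A$. Attach a new leaf to $T$ at
  $\psi(x^-)$ and call it $\psi(x)$. Let $\varf(x)$ be any vertex
  within distance~$2$ of $\varf(x^-)$. Then for $y\in A$,
  \[
  \rho(x,y)\geq\rho(x^-,y)-2+3\geq\tfrac12 d_X(x^-,y)+1
  \geq\tfrac12 d_X(x,y)\ ,
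  \]
  and so \eqref{eq:folding} holds on $A\cup\{x\}$. If $X_n$ is
  obtained by attaching a pendant edge, we perform a leaf step with
  $\varf(x)=\varf(x^-)$.

  Now assume that $X_n=X_{n-1}\cup R$. Write $o=o_R$, $u=3\ell_R$ and
  $\abs x=d_R(o,x)$ for $x\in R$. The girth of $R$ exceeds $33u$, so
  the ball of radius $12u$ about $o$ in $R$ is a tree. For $x$ in this
  ball and $0\leq t\leq\abs x$, let $x_t$ be the vertex at distance
  $t$ from $o$ on the geodesic from $o$ to $x$. All leaf steps below
  are performed in order of increasing $\abs x$, with
  $x^-=x_{\abs x-1}$.

  By Lemma~\ref{lem:upper-lower}, $L_R$ is a subtree of the ball of
  radius $u$ and contains $o$. We begin by extending the maps to
  \[
  A=X_{n-1}\cup\{x\in R:\,\abs x\leq u\}
  \]
  using leaf steps with $\varf(x)=\varf(x^-)$. Let $W_0$ be the part
  of $W$ built so far, so that $\varf(A)\subset W_0$. Attach to $W_0$
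  a new copy $\iota(R)$ of $R$ by identifying $\iota(o)$ with
  $\varf(o)$, and for $x\in R$ set
  \[
  \varf(x)=
  \begin{cases}
    \varf(x_{2u-\abs x}) & \text{if }u\leq\abs x\leq2u\ ,\\
    \iota(x_{2\abs x-4u}) & \text{if }2u\leq\abs x\leq4u\ ,\\
    \iota(x) & \text{if }\abs x\geq4u\ .
  \end{cases}
  \]
  These formulae are consistent for $\abs x\in\{u,2u,4u\}$, and they
  send adjacent vertices to vertices at distance at most~$2$. We can
  therefore define $\psi(x)$ for $u<\abs x\leq6u$ by leaf steps with
  these values of $\varf$. Finally, we set
  \[
  \psi(x)=
  \begin{cases}
    \psi(x_{12u-\abs x}) & \text{if }6u\leq\abs x\leq12u\ ,\\
    \psi(o) & \text{if }\abs x\geq12u\ .
  \end{cases}
  \]
  Then $\psi$ is $1$-Lipschitz on the edges of $R$. It remains to
  verify~\eqref{eq:folding} when $x\in R$, $\abs x>6u$ and $y\in
  X_n$. There are three cases.

  \smallskip\noindent\underline{Case 1:} $y\in A$. Since
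  $\varf(y)\in W_0$, we have
  $d_W(\varf(x),\varf(y))=\abs x+d_W(\varf(o),\varf(y))$. Next,
  $\psi(x)=\psi(v)$ for some $v\in R$ with $\abs v\leq6u$. Put
  $t=\min\{\abs v,u\}$. The vertices $\psi(v_j)$ with $j>u$ were
  attached to $T$ after all of $\psi(A)$. Hence the geodesic from
  $\psi(v)$ to $\psi(y)$ passes through $\psi(v_t)$, which is within
  distance $u$ of $\psi(o)$. It follows that
  $d_T(\psi(x),\psi(y))\geq d_T(\psi(o),\psi(y))-u$, and so
  \[
  \rho(x,y)\geq\rho(o,y)+\abs x-3u
  \geq\tfrac12d_X(o,y)+\tfrac12\abs x\geq\tfrac12d_X(x,y)\ .
  \]

  \smallskip\noindent\underline{Case 2:} $y\in R$ and
  $u<\abs y<4u$. Put $t=\max\{2\abs y-4u,0\}$. Either
  $\varf(y)=\iota(y_t)$, or $t=0$ and $\varf(y)\in W_0$. In both
  situations,
  \[
  \rho(x,y)\geq d_R(x,y_t)\geq d_R(x,y)-(\abs y-t)\ .
  \]
  This gives~\eqref{eq:folding}, because
  \[
  \abs y-t=\min\{\abs y,4u-\abs y\}\leq\tfrac12(6u-\abs y)
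  \leq\tfrac12(\abs x-\abs y)\leq\tfrac12d_R(x,y)\ .
  \]

  \smallskip\noindent\underline{Case 3:} $y\in R$ and
  $\abs y\geq4u$. Then
  $d_W(\varf(x),\varf(y))=d_R(x,y)\geq d_X(x,y)$.
\end{proof}

\subsection{From trees of relators to Banach spaces}

A tree of relators has an obvious embedding into an $\ell_1$-sum of
copies of $Y$, one for each relator. This is of no use to us, since
such a sum need not be crudely finitely representable in $Y$. Instead
we place all relators in the same copy of $Y$, and we make up for the
cancellations with a tree that records distances to the points of
attachment. A tree of this kind is also used in~\cite{HumD}.

\begin{lem}
  \label{lem:tree-of-relators}
  Let $Y$ be a Banach space, let $D>\sup_ic_Y(\Theta_i)$, and let $W$
  be a tree of relators. There are a countable tree $T'$ and
  $1$-Lipschitz maps $f\colon W\to Y$ and $\sigma\colon W\to T'$ such
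  that for all $x,y\in W$,
  \[
  \rho'(x,y):=\norm{f(x)-f(y)}+2\cdot d_{T'}\big(\sigma(x),\sigma(y)\big)
  \geq\tfrac1D\cdot d_W(x,y)\ .
  \]
\end{lem}

\begin{proof}
  We follow the construction of $W$. Suppose that a copy $R$ of a
  relator is attached at the vertex $o$. Choose $f_R\colon R\to Y$
  with $\frac1Dd_R(x,y)\leq\norm{f_R(x)-f_R(y)}\leq d_R(x,y)$, and
  attach a new ray to $T'$ at $\sigma(o)$. For $x\in R$, put
  $f(x)=f(o)+f_R(x)-f_R(o)$, and let $\sigma(x)$ be the vertex of the
  new ray at distance $d_R(o,x)$ from $\sigma(o)$. Both maps are
  $1$-Lipschitz on the new edges. The required inequality holds for
  $x,y\in R$ by the choice of $f_R$. If $x\in R$ and $y$ is an old
  vertex, then by induction
  \[
  \rho'(x,y)\geq\rho'(o,y)-d_R(o,x)+2d_R(o,x)
  \geq\tfrac1D\big(d_W(o,y)+d_R(o,x)\big)=\tfrac1Dd_W(x,y)\ .\qedhere
  \]
\end{proof}

The factor $\com_2=\{0,1\}$ in the next result will allow us to pass
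to a cubic group.

\begin{thm}
  \label{thm:upper-bound}
  For every Banach space $Y$ we have
  \[
  c_{Y\cprod\tree\cprod\tree}(X\cprod\com_2)\leq42\cdot\sup_ic_Y(\Theta_i)\ .
  \]
\end{thm}

\begin{proof}
  Let $D>\sup_ic_Y(\Theta_i)$, and take the maps given by
  Proposition~\ref{prop:folding} and
  Lemma~\ref{lem:tree-of-relators}. Define
  $\Phi\colon X\to Y\cprod T'\cprod T$ by
  $\Phi(x)=\big(f(\varf(x)),\sigma(\varf(x)),\psi(x)\big)$, and write
  $\delta(x,y)$ for the distance between $\Phi(x)$ and $\Phi(y)$. Then
  $\delta(x,y)\leq5d_X(x,y)$, and
  \[
  3\delta(x,y)\geq\rho'\big(\varf(x),\varf(y)\big)
  +3d_T\big(\psi(x),\psi(y)\big)
  \geq\tfrac1D\rho(x,y)\geq\tfrac1{2D}d_X(x,y)\ .
  \]
  For every $x\in X$ attach one more leaf to $T$ at $\psi(x)$. Send
  $(x,0)$ to $\Phi(x)$, and send $(x,1)$ to the point obtained from
  $\Phi(x)$ by replacing $\psi(x)$ with this leaf. The images of
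  distinct points $(x,i)$ and $(y,j)$ are at distance
  $\delta(x,y)+i+j$. This lies between $\frac1{6D}$ and $7$ times
  $d_X(x,y)+\abs{i-j}$. Since every countable tree is isometric to a
  subtree of $\tree$, the result follows.
\end{proof}

\section{Finite metric spaces in Cayley graphs}
\label{sec:construction}

\subsection{Labelled graphs modelled on finite metric spaces}

Let $(M_i')_{i\in\bn}$ be finite metric spaces with at least three
points, in which all non-zero distances are odd integers greater than
$300$. Put $\vare_i=1/(i+1)$. We construct graphs
$\Theta_1,\Theta_2,\dots$ labelled by $S=\{a,b\}$. As
in~\cite{OstD,OstT}, points will be replaced by short paths and pairs
of points by long ones. The labels are words of the kind used by
Rips~\cite{Rip}.

Suppose that $\Theta_j$ has been constructed for $j<i$, along with a
finite set of integers called its \emph{exponents}. We drop the index
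$i$ from the parameters, and write $M_i'=(\{1,\dots,m\},d)$. Choose an
even integer $J\geq2$ larger than all earlier exponents. Then choose
an integer $N$ so large that $\vare N\geq mJ$, and that the interval
$\big(N,(1+\vare)N-2\big]$ contains at least $\sum_{p<q}d(p,q)$ even
integers. To each pair $p<q$ assign a list $k_1,\dots,k_r$ of
$r=d(p,q)$ even integers from this interval, using no integer
twice. These integers are the exponents of $\Theta_i$.

For each point $p$, take a path $H_p$ labelled by $a^{mJ}$, with
vertices in positions $0,1,\dots,mJ$. We call it a \emph{hub}. For
each pair $p<q$, join position $qJ$ of $H_p$ to position $pJ$ of $H_q$
by a new path, called a \emph{link}, with label
\[
b\,a^{k_1}\,b\,a^{k_2}\,b\cdots b\,a^{k_r}\,b\ .
\]
The resulting graph is $\Theta_i$. The length of the link between
$H_p$ and $H_q$ is even, and it lies between $Nd(p,q)$ and
$(1+\vare)Nd(p,q)$. Hubs have length at most $\vare N$. Using the
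triangle inequality in $M_i'$ for the lower bound, we obtain
\begin{equation}
  \label{eq:hubs}
  N\cdot d(p,q)\leq d_{\Theta_i}(x,y)\leq(1+2\vare)N\cdot d(p,q)
  \qquad(x\in H_p,\ y\in H_q,\ p\neq q)\ .
\end{equation}
Let $\Theta_i^*$ be a copy of $\Theta_i$ with the letters $a$ and $b$
interchanged, and let $\Theta$ be the disjoint union of all the graphs
$\Theta_i$ and $\Theta_i^*$.

\begin{lem}
  \label{lem:admissible}
  The graph $\Theta$ is admissible.
\end{lem}

\begin{proof}
  By symmetry it is enough to consider the components $\Theta_i$. No
  vertex of $\Theta_i$ meets two edges labelled by $b$, and the edges
  labelled by $a$ form disjoint directed paths. So the labelling is
  reduced. Links have even length and are attached at even positions,
  so $\Theta_i$ is bipartite. It contains a cycle because $m\geq3$.
  Every cycle runs through at least three links, and thus has length
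  more than $900N_i$. It remains to show that pieces in $\Theta_i$ are
  shorter than $7N_i$.

  Let $k$ be an exponent of $\Theta_i$. We claim that only one path in
  $\Theta$ has label $ba^kb$. The word $a^2$ cannot be read in any
  $\Theta_j^*$. In $\Theta_j$, the subword $a^k$ must be read between
  two vertices that meet edges labelled by $b$, either inside a hub or
  inside a link. In a hub this would force $J_j\leq k\leq m_jJ_j$, but
  by construction that interval contains no exponent of any
  component. In a link it must be one of the full powers $a^{k_1},\dots,a^{k_r}$.
  All exponents are distinct, so the claim follows.

  Consequently, a piece in $\Theta_i$ contains no subpath of a link
  labelled by $(ba^kb)^{\pm1}$. In particular it contains no entire
  link, and so it consists of at most two segments of links and one
  segment of a hub. Each segment of a link has at most one edge
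  labelled by $b$, and is therefore shorter than
  $2(1+\vare_i)N_i\leq3N_i$. The piece is thus shorter than $7N_i$.
\end{proof}

\begin{lem}
  \label{lem:model}
  If $Y$ is an infinite-dimensional Banach space, then
  $c_Y(\Theta_i)\leq225\cdot c_Y(M_i')$ for all $i\in\bn$.
\end{lem}

\begin{proof}
  Let $D>c_Y(M_i')$, and choose $g\colon M_i'\to Y$ with
  $\frac1Dd(p,q)\leq\norm{g(p)-g(q)}\leq d(p,q)$. We define three maps
  on $\Theta_i$. The map $f\colon\Theta_i\to Y$ equals $Ng(p)$ on
  $H_p$ and is affine along each link. The map
  $\theta\colon\Theta_i\to\br$ sends a vertex of a hub to its
  position, and is also affine along each link. For $x\in\Theta_i$,
  let $x'$ be a nearest vertex belonging to a hub, and put
  $\tau(x)=d_{\Theta_i}(x,x')$. Let $T$ be a star with one
  sufficiently long leg for each link. The map
  $\sigma\colon\Theta_i\to T$ sends all hubs to the centre, and sends
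  a vertex $x$ of a link to the vertex at distance $\tau(x)$ from the
  centre on the corresponding leg. All three maps are
  $1$-Lipschitz. Fix $x,y\in\Theta_i$ and put
  \[
  \delta=\norm{f(x)-f(y)}+\abs{\theta(x)-\theta(y)}
  +d_T\big(\sigma(x),\sigma(y)\big)\ .
  \]
  We show that $d_{\Theta_i}(x,y)\leq3D\delta$.

  Along a link, $f$ moves on a straight line with speed at least
  $1/((1+\vare)D)$. This settles the case when $x$ and $y$ lie on a
  common link. In all other cases
  $d_T(\sigma(x),\sigma(y))=\tau(x)+\tau(y)$, and hence
  \[
  \tau(x)+\tau(y)\leq\delta\ ,\qquad
  \norm{f(x')-f(y')}\leq\delta\ ,\qquad
  \abs{\theta(x')-\theta(y')}\leq\delta\ .
  \]
  If $x'$ and $y'$ are in the same hub, then
  $d_{\Theta_i}(x',y')\leq\abs{\theta(x')-\theta(y')}\leq\delta$. If
  not, then \eqref{eq:hubs} gives
  $d_{\Theta_i}(x',y')\leq2D\norm{f(x')-f(y')}\leq2D\delta$. Either
  way, $d_{\Theta_i}(x,y)\leq3D\delta$.

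  We have embedded $\Theta_i$ with distortion at most $9D$ into
  $A\cprod I\cprod T$, where $A\subset Y$ and $I\subset\br$ are
  finite. By Lemma~\ref{lem:trees}(i) and two applications of
  Lemma~\ref{lem:product}, $c_Y(A\cprod I\cprod T)\leq25$.
\end{proof}

All our main results will be derived from the following proposition.

\begin{prop}
  \label{prop:group}
  There is a universal constant $C_1$ with the following property. For
  every sequence $(M_k)_{k\in\bn}$ of finite metric spaces there is a
  non-amenable cubic group $\Gamma$ such that $c_\Gamma(M_k)=1$ for
  all $k$, and
  \[
  c_{Y\cprod\tree\cprod\tree}(\Gamma)\leq C_1\cdot\sup_{k\in\bn}c_Y(M_k)
  \]
  for every infinite-dimensional Banach space $Y$.
\end{prop}

\begin{proof}
  We may replace any $M_k$ with fewer than three points by
  $\{0,1,2\}\subset\br$. If $d$ is a metric on a finite set, then so
  is the function equal to $2\lceil Kd(p,q)\rceil+1$ for $p\neq q$,
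  and the distortion between the two tends to~$1$ as
  $K\to\infty$. Hence we can choose spaces $M_i'$ as above so that
  $M_i'$ is $(1+\vare_i)$-bi-Lipschitz equivalent to $M_{k(i)}$, where
  $k(i)$ takes every value infinitely often. Let $\Theta$ be the
  resulting labelled graph, and let $X$ be the Cayley graph of
  $G(\Theta)$.

  Interchanging $a$ and $b$ preserves the defining relations, and so
  gives an automorphism of $G(\Theta)$. Let
  $\Gamma=G(\Theta)\rtimes\langle s\rangle$, where $s^2=1$ and
  $sas=b$. This is a cubic group with generators $a^{\pm1}$ and
  $s$. Identify $xs^j\in\Gamma$ with $(x,j)\in X\cprod\com_2$. The
  edges of the Cayley graph of $\Gamma$ then join $(x,0)$ to $(xa,0)$,
  $(x,1)$ to $(xb,1)$, and $(x,0)$ to $(x,1)$. Every other edge of
  $X\cprod\com_2$ can be replaced by a path of three such edges. Thus
  \[
  d_{X\cprod\com_2}\leq d_\Gamma\leq3\cdot d_{X\cprod\com_2}\ ,
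  \]
  and the required estimate follows from
  Theorem~\ref{thm:upper-bound} and Lemmas~\ref{lem:admissible}
  and~\ref{lem:model}.

  By~(G1) we may regard $\Theta_i$ as an isometric subgraph of
  $X$. Choose a vertex $v_p$ in each hub $H_p$. For $p\neq q$, the
  path from $v_p$ to $v_q$ through their link has $d(p,q)+1$ edges
  labelled by $b$. In $\Gamma$ it becomes longer by
  $2(d(p,q)+1)\leq\vare_iN_i\,d(p,q)$. So, as in~\eqref{eq:hubs},
  \[
  N_i\cdot d(p,q)\leq d_\Gamma(v_p,v_q)\leq(1+3\vare_i)N_i\cdot d(p,q)\ .
  \]
  It follows that $c_\Gamma(M_k)=1$ for every $k$.

  Finally, the shortest cycles of the graphs $\Theta_i$ are
  isometrically embedded in $X$ and have unbounded lengths. Hence
  $G(\Theta)$ is not virtually cyclic, and $\Gamma$ is non-amenable
  by~(G3).
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{mainthm:B}]
  Let $\Gamma$ be the group given by Proposition~\ref{prop:group} for
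  the sequence $M_1,\bin_1,M_2,\bin_2,\dots$. For every Banach space
  $Y$ we have $c_Y(\Gamma)\geq c_Y(M_k)$ and
  $c_Y(\Gamma)\geq c_Y(\bin_k)$. If $Y$ is superreflexive, then
  $\sup_kc_Y(\bin_k)=\infty$ by~\cite{Bou}, and so
  $c_Y(\Gamma)=\infty$.

  Assume that $Y$ is not superreflexive. Then $c_Y(\bin_k)\leq6$ by
  Lemma~\ref{lem:trees}(ii), whence
  $c_{Y\cprod\tree\cprod\tree}(\Gamma)\leq6C_1\sup_kc_Y(M_k)$. A
  finite subset of $Y\cprod\tree\cprod\tree$ is contained in
  $A\cprod T_1\cprod T_2$ for some finite $A\subset Y$ and finite
  trees $T_1,T_2$. Closed finite-codimensional subspaces of $Y$ are
  not superreflexive, so Lemma~\ref{lem:trees}(ii) and two
  applications of Lemma~\ref{lem:product} give
  $c_Y(A\cprod T_1\cprod T_2)\leq150$. By~\eqref{eq:finite-determination},
  the theorem holds with $C=900\,C_0C_1$.
\end{proof}

For each $m$, the distance matrices of $m$-point subsets of a Banach
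space $Z$ form a separable subset of $\br^{m\times m}$. So there is a
sequence $(M_k)_{k\in\bn}$ of finite subsets of $Z$ such that
$\inf_kc_{M_k}(F)=1$ for every finite $F\subset Z$. We call such a
sequence \emph{dense}. By~\eqref{eq:ribe}, it satisfies
$\sup_kc_Y(M_k)=\lambda_Y(Z)$ for every Banach space $Y$.

\begin{proof}[Proof of Theorem~\ref{mainthm:A}]
  Apply Theorem~\ref{mainthm:B} to a dense sequence of finite subsets
  of $Z$. This gives the last assertion, and the inequalities for
  non-superreflexive $Y$. If $Y$ is superreflexive, then
  $c_Y(\Gamma)=\infty$, and also $\lambda_Y(Z)=\infty$ since $Z$ is
  not superreflexive.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
  If $\lambda_Y(Z)<\infty$ and a group embeds into $Z$, then its
  finite subsets embed uniformly into $Y$, and the group embeds into
  $Y$ by~\eqref{eq:finite-determination}. Conversely, the group of
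  Theorem~\ref{mainthm:A} embeds into $Z$, and it embeds into $Y$ only
  if $\lambda_Y(Z)<\infty$.
\end{proof}

For Theorem~\ref{mainthm:C} we must show that the two trees are of
little help in embedding a normed space. This is done by
differentiation.

\begin{proof}[Proof of Theorem~\ref{mainthm:C}]
  Let $\Gamma$ be the group given by Proposition~\ref{prop:group} for
  a dense sequence of finite subsets of $Z$. If (i) holds, then $Y$ is
  infinite-dimensional and (ii) follows at once.

  Assume that $c_{Y\cprod\tree\cprod\tree}(\Gamma)<D<\infty$, and let
  $E$ be a finite-dimensional subspace of $Z$. Every finite
  $F\subset E$ embeds into $Y\cprod\tree\cprod\tree$ with distortion
  less than $D$. Pulling back the metrics of the three factors and
  rescaling, we get three pseudometrics on $F$. Take their pointwise
  limits along an ultrafilter on the finite subsets of $E$ that
  refines the order filter. We obtain pseudometrics
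  $\alpha,\beta_1,\beta_2$ on $E$ with
  \begin{equation}
    \label{eq:three-pseudometrics}
    \norm{x-y}\leq\alpha(x,y)+\beta_1(x,y)+\beta_2(x,y)\leq D\norm{x-y}\ .
  \end{equation}
  Here $\alpha$ is a limit of pseudometrics induced by maps into $Y$,
  and each $\beta_j$ satisfies the four-point condition
  \[
  \beta_j(x,y)+\beta_j(z,w)\leq
  \max\big\{\beta_j(x,z)+\beta_j(y,w),\ \beta_j(x,w)+\beta_j(y,z)\big\}\ .
  \]

  By Kirchheim's metric differentiation theorem~\cite{Kir}, for almost
  every $p\in E$ there are seminorms $\nu_1,\nu_2$ on $E$ such that
  \[
  \lim_{t\to0^+}\tfrac1t\,\beta_j(p+tx,p+ty)=\nu_j(x-y)
  \qquad(x,y\in E,\ j=1,2)\ .
  \]
  Fix such a point $p$. The normed space $E/\ker\nu_j$ inherits the
  four-point condition. It is therefore an $\br$-tree, and so has
  dimension at most~$1$. Thus $E_0=\ker\nu_1\cap\ker\nu_2$ has
  codimension at most~$2$ in $E$. Given a finite $F\subset E_0$, apply
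  \eqref{eq:three-pseudometrics} to the set $p+tF$ and let
  $t\to0^+$. The terms $\beta_1$ and $\beta_2$ are $o(t)$, and we
  conclude that $c_Y(F)\leq D$. Hence $\lambda_Y(E_0)\leq D$
  by~\eqref{eq:ribe}.

  As $E$ can have any finite dimension, $Y$ is
  infinite-dimensional. A finite-dimensional normed space is
  $3$-isomorphic to $H\cprod\br$ for each of its hyperplanes $H$. So
  $E$ embeds into $E_0\cprod\br\cprod\br$ with distortion at
  most~$9$. Two applications of Lemma~\ref{lem:product} now show that
  $c_Y(F)\leq225D$ for every finite $F\subset E$. By~\eqref{eq:ribe},
  $\lambda_Y(Z)\leq225D$.
\end{proof}

\section{Conclusions}

Theorem~\ref{mainthm:A} settles the problem from the Introduction for
all non-superreflexive spaces, and completely within the class of
non-amenable groups. It does not decide whether an
infinite-dimensional superreflexive space $Z$ can have an amenable
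group as a test space. Such a group would embed into $Z$ but into no
finite-dimensional space, so it could not be virtually abelian. For
$Z=\ell_2$ its existence would refute the conjecture of Cornulier,
Tessera and Valette~\cite{CTV} that only virtually abelian groups
bi-Lipschitzly embed into Hilbert space. Amenable groups do occur as
test spaces for $\ell_1$, as the example of $\bz\wr\bz$
shows~\cite{AGS,NP}.

\begin{problem}
  Which Banach spaces have an amenable group as a test space?
\end{problem}

The maps of Section~\ref{sec:folding} are built outwards from the
identity, and we do not know how to make them descend to finite
quotients. Thus the finite counterpart of Theorem~\ref{mainthm:A},
known for $\ell_1$ by~\cite{AGS,NP,Kra}, is also left open.

\begin{problem}
  Does every non-superreflexive Banach space have a family of test
  spaces consisting of finite Cayley graphs of uniformly bounded
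  degree?
\end{problem}

\end{document}
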